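\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

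\begin{document}

\title{Invariant norms and admissible filtrations:\\ a proof by counting parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{R\'esum\'e} -- Nous donnons une preuve courte du th\'eor\`eme de Hu qui \'etablit un sens de la conjecture de Breuil--Schneider. La partie combinatoire de la preuve originale est remplac\'ee par un calcul de dimension.

\medskip
\noindent\textbf{Abstract} -- We give a short proof of Hu's theorem that, in the Breuil--Schneider conjecture, admissible filtrations exist exactly when the central character is unitary and Emerton's condition holds. In particular they exist whenever there is an invariant norm. The combinatorial part of the original proof is replaced by a dimension count.

\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of \cite{Hu}. Let $L$ and $K$ be finite extensions of $\Q_p$ inside $C=\overline{\Q}_p$, and let $L'/L$ be a finite Galois extension with maximal unramified subfield $L_0'$. We assume that $K$ contains all conjugates of $L$ and of $L_0'$. There is an equivalence $\WD$, with quasi-inverse $\MOD$, from the category $\MOD_{L'/L}$ of $(\varphi,N,\Gal(L'/L))$-modules over $L_0'\otimes_{\Q_p}K$ to the category $\WD_{L'/L}$ of Weil--Deligne representations of $L$ over $K$ whose Weil action is unramified over $L'$ (\S\ref{constructions}).

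We fix an integer $n\geq2$ and:
\begin{itemize}
\item[--] an object $V=(r,N,V)$ of $\WD_{L'/L}$ of dimension $n$, with $r$ semisimple;
\item[--] for each $\sigma:L\hookrightarrow K$, a sequence of integers $\bi_\sigma=(i_{1,\sigma}<\dots<i_{n,\sigma})$.
\end{itemize}
These determine a smooth representation $\pi$ and a $\Q_p$-rational representation $\rho$ of $G=\GL_n(L)$ over $K$. For $D\in\MOD_{L'/L}$, a filtration of $D_{L'}=L'\otimes_{L_0'}D=\prod_\sigma D_{L',\sigma}$ is \emph{of type $\bi$} if it is stable under $\Gal(L'/L)$ and its jumps on $D_{L',\sigma}$ are exactly the $i_{j,\sigma}$.

\begin{conj}[{\cite[Conjecture 4.3]{BS}}]\label{conj}
The following are equivalent.
\begin{itemize}
\item[(i)] There is a $G$-invariant norm on $\rho\otimes\pi$.
\item[(ii)] Some $D\in\MOD_{L'/L}$ with $\WD(D)^{\mathrm{ss}}\simeq V$ has an admissible filtration of type $\bi$. (Here $\mathrm{ss}$ denotes Frobenius semisimplification.)
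\end{itemize}
\end{conj}

Among the known results are the following.
\begin{itemize}
\item[--] Breuil and Schneider proved (i)$\Rightarrow$(ii) for $V$ absolutely indecomposable, and for $r$ split and unramified with $N=0$ \cite[\S5]{BS}.
\item[--] Hu proved (i)$\Rightarrow$(ii) in general \cite{Hu}. We know of no other proof of the general case; recent work such as \cite{Py} still refers to his.
\item[--] The converse has been proved by global methods in the indecomposable case \cite{So} and in many potentially crystalline cases \cite{CEG}.
\end{itemize}

Hu's result is more precise than (i)$\Rightarrow$(ii), and we prove all of it.

\begin{theorem}[Hu]\label{main}
Write $V=V_1\oplus\dots\oplus V_s$ with $V_i$ indecomposable of dimension $d_i$, ordered as in \S\ref{order}, and put $D_i=\MOD(V_i)$. Besides (i) and (ii), consider the conditions:
\begin{itemize}
\item[(iii)] For $1\leq k\leq s$ one has
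\[
[K:L]\sum_{j=1}^{d_1+\dots+d_k}\sum_\sigma i_{j,\sigma}\leq\sum_{i=1}^k t_N(D_i),
\]
with equality for $k=s$.
\item[(iv)] The representation $\rho\otimes\pi$ has unitary central character and satisfies Emerton's condition (\S\ref{jacquet}).
\end{itemize}
Then $(i)\Rightarrow(ii)\Leftrightarrow(iii)\Leftrightarrow(iv)$. Moreover, the filtration in (ii) can be chosen stable under $\Gal(K/\Q_p)$, in the sense made precise in Theorem \ref{precise}.
\end{theorem}

Hu assumes that the $V_i$ are absolutely indecomposable, and treats smaller fields $K$ by descent. We do not need this assumption, so the following is immediate.

\begin{cor}
In Conjecture \ref{conj}, (i) implies (ii).
\end{cor}

The article is organized as follows. After the preliminaries of \S2, we prove (ii)$\Rightarrow$(iv)$\Rightarrow$(iii) in \S3. The substance of the theorem is (iii)$\Rightarrow$(ii), proved in \S4. The difficulty is that subobjects of $D$ move in families, so that in general no flag is transverse to all of them. We choose the unipotent part of Frobenius so that the representation and its dual are each generated by one vector. The subrepresentations of dimension $k$ then depend on fewer than $\min(k,n-k)$ parameters. It follows that a generic subspace $F$ satisfies
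\[
\dim(S\cap F)\leq\frac{\dim S\cdot\dim F}{n}
\]
for all subrepresentations $S$ at once. Applied to each block of $V$, this inequality gives admissibility by summation by parts. It replaces the analysis of \cite[\S\S4.2--4.6]{Hu}: the distinguished finite family of subobjects, the flag attached to each subobject, the pairs of special type, and the combinatorial inequality for such pairs.

Several ingredients come from earlier work. Generic filtrations were used by Fontaine and Rapoport \cite{FR}, and were combined with a non-semisimple Frobenius in \cite[Proposition 3.2]{BS}. From \cite{Hu} we take the blocks, the perturbation of Frobenius by maps between summands with a common end, the comparison of gaps between weights with gaps between slopes, and the idea of reordering the blocks for each subobject. Section 3 is a shortened form of his computation. The bound of Proposition \ref{count} is analogous to Kuznetsov's bound for the fibres of Laumon's resolution \cite[\S2]{Ku}, although we prove it differently. The incidence argument in Proposition \ref{generic} is the classical one of \cite{Kl}. No result of \cite{Hu} is used.

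\section{Background and notation}

\subsection{General notation}

Let $g=[L:\Q_p]$, let $\varpi$ be a uniformizer of $L$, and let $q=p^f$ be the cardinality of the residue field, so that $|\varpi|_L=q^{-1}$. Let $v=\val_p/f$ be the valuation of $C$ with $v(q)=1$; then $v(\sigma\varpi)=1/g$. We fix a geometric Frobenius $\Phi$ in the Weil group $W_L$, and identify characters of $W_L$ and of $L^\times$ so that geometric Frobenius elements correspond to uniformizers. A subscript $C$ denotes extension of scalars from $K$ to $C$.

Representations of $W_L$ are finite-dimensional and trivial on an open subgroup of the inertia group $I_L$. We write $R(j)$ for the unramified twist of $R$ that multiplies $\Phi$ by $q^j$. A Weil--Deligne representation is such an $R$ together with $N\in\Hom_{W_L}(R,R(1))$. Its \emph{subrepresentations} are the subspaces stable under $W_L$ and $N$. Its dual carries the contragredient action and $-{}^tN$.

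The \emph{slopes} of $R$ are the valuations $v$ of the eigenvalues of $\Phi$, with multiplicity. We write $t(R)$ for their sum and call $t(R)/\dim R$ the \emph{mean slope}. Some power of $\Phi$ is central in the image of $W_L$, and $N$ lowers slopes by $1$. Hence the part $R_{\leq\lambda}$ of slopes $\leq\lambda$ is a subrepresentation; it is defined over $K$ if $R$ is. In particular an irreducible $R$ has a single slope.

A \emph{flag} in an $m$-dimensional space $E$ is a chain $F=(E=F^0\supset\dots\supset F^m=0)$ with $F^j$ of codimension $j$. For $x\in\R^m$ and a subspace $S\subset E$, put
\begin{equation}\label{deg}
\begin{split}
\deg_x(S,F)&=\sum_{j=1}^m x_j\dim\frac{S\cap F^{j-1}}{S\cap F^j}\\
&=x_1\dim S+\sum_{j=1}^{m-1}(x_{j+1}-x_j)\dim(S\cap F^j).
\end{split}
\end{equation}
A property holds for a \emph{generic} point of an irreducible variety over $C$ if it holds on a nonempty Zariski open subset. Finally, the Hodge polygon is the convex function
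\[
h(k)=\frac1g\sum_\sigma\sum_{j=1}^k i_{j,\sigma}\qquad(0\leq k\leq n).
\]

\subsection{Review of some constructions}\label{constructions}

We follow \cite[\S4]{BS}. An object $D$ of $\MOD_{L'/L}$ is a finite free $L_0'\otimes_{\Q_p}K$-module with a semilinear bijective Frobenius $\varphi$, a linear operator $N$ with $N\varphi=p\varphi N$, and a semilinear action of $\Gal(L'/L)$ commuting with both. It is the product of components indexed by the embeddings $L_0'\hookrightarrow K$, which $\varphi$ permutes transitively. The representation $\WD(D)$ is one fixed component, on which $w\in\Phi^mI_L$ acts by $\bar w\varphi^{fm}$, where $\bar w$ is the image of $w$ in $\Gal(L'/L)$.

Filtrations on $D_{L'}$ are decreasing, exhaustive and separated, by $L'\otimes_{\Q_p}K$-submodules. With $f'=[L_0':\Q_p]$, one puts
\[
t_N(D)=\frac1{f'}\val_p\big({\det}_{L_0'}\varphi^{f'}\big),\qquad
t_H(D_{L'})=\sum_i i\dim_{L'}(\Fil^i/\Fil^{i+1}).
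\]
A Galois-stable filtration is admissible if and only if $t_H(D'_{L'})\leq t_N(D')$ for every subobject $D'$ of $D$ in $\MOD_{L'/L}$, with equality for $D'=D$. (That these subobjects suffice is \cite[Proposition 3.1.1.5]{BM} and \cite[Proposition 4.4.9]{Fo}.) We translate this into linear algebra.

\begin{lemma}\label{dictionary}
Let $D\in\MOD_{L'/L}$ have rank $n$. Put $V'=\WD(D)$ and $D_\sigma=(D_{L',\sigma})^{\Gal(L'/L)}$. Then $t_N(D)=[K:\Q_p]\,t(V')$. There are isomorphisms $(D_\sigma)_C\simeq V'_C$ under which filtrations of type $\bi$ correspond to families $(F_\sigma)$ of flags of $V'_C$, with $F_\sigma$ coming from $D_\sigma$. Such a filtration is admissible if and only if $t(V')=h(n)$ and
\begin{equation}\label{adm}
\frac1g\sum_\sigma\deg_{\bi_\sigma}(S_C,F_\sigma)\leq t(S)
\quad\text{for every subrepresentation }S\subset V'.
\end{equation}
\end{lemma}

\begin{proof}
The $K$-determinant of $\varphi^{f'}$ is the same on all components of $D$, and its norm to $\Q_p$ is $\det_{L_0'}\varphi^{f'}$. For $m$ sufficiently divisible, $\Phi^m$ acts on $V'$ as $\varphi^{fm}$. This gives the formula for $t_N$, in any rank.

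By Galois descent, $D_{L',\sigma}=L'\otimes_LD_\sigma$, and Galois-stable submodules correspond to subspaces of the $n$-dimensional $K$-space $D_\sigma$. A filtration with the $n$ distinct jumps $\bi_\sigma$ is thus a flag of $D_\sigma$. Extend $\sigma$ to an embedding $L'\hookrightarrow C$. Base change along $L'\otimes_{L,\sigma}K\to C$ identifies $(D_\sigma)_C$ with the scalar extension of one component of $D$, and a power of $\varphi$ identifies the latter with $V'_C$. These maps are functorial in $D$. So for the subobject $D'$ corresponding to $S$ we have $t_H(D'_{L'})=[K:L]\sum_\sigma\deg_{\bi_\sigma}(S_C,F_\sigma)$. Now divide by $[K:\Q_p]=g[K:L]$.
\end{proof}

Write $\Ind$ and $r_P$ for normalized parabolic induction and the normalized Jacquet functor over $C$, for a fixed choice of $q^{1/2}$. The local Langlands correspondence matches determinants with central characters, and attaches a generalized Steinberg representation to each indecomposable summand of $V_C$. Let $I(V)$ be the representation of $G$ induced from their tensor product, taken in the order of the Langlands classification. Then $\pi$ is the $K$-model, given by \cite[\S4]{BS}, of
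\[
\pi_C=I(V)\otimes|\det|_L^{-(n-1)/2}.
\]
The representation $\rho$ is the irreducible $\Q_p$-rational representation whose highest weight for the upper triangular Borel subgroup is
\[
\psi\big(\diag(x_1,\dots,x_n)\big)=\prod_\sigma\prod_j\sigma(x_j)^{-i_{j,\sigma}-(n-j)}.
\]
For the lower triangular subgroup, which is used in \cite{Hu}, the exponents are $-i_{n+1-j,\sigma}-(j-1)$.

\subsection{The order of the $V_i$}\label{order}

Since $r$ is semisimple, the usual construction of a Jordan basis for $N$ can be carried out with $W_L$-stable complements. Hence each indecomposable $V_i$ has the form
\[
V_i=\tau_i\oplus\tau_i(1)\oplus\dots\oplus\tau_i(b_i-1),
\]
where $\tau_i$ is irreducible over $K$, and $N$ kills $\tau_i$ and maps $\tau_i(j)$ identically onto $\tau_i(j-1)$ for $j>0$. We call $\ker(N|V_i)=\tau_i$ the \emph{bottom} of $V_i$, and $V_i/NV_i=\tau_i(b_i-1)$ its \emph{top}.

Join two summands if they have a common irreducible $W_L$-constituent. The sum of the $V_i$ in a connected component of this graph is a \emph{block}. Blocks have two properties.
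\begin{itemize}
\item[(B1)] Every subrepresentation of $V$ is the direct sum of its intersections with the blocks, because distinct blocks have no common constituent.
\item[(B2)] Consecutive slopes of a block differ by at most $1$. Indeed the distinct slopes of each $V_i$ form a progression of difference $1$, and joined summands share a slope.
\end{itemize}
We number the $V_i$ so that the summands of each block are consecutive and the blocks have non-decreasing mean slopes. The order of \cite[\S2.4]{Hu} is of this kind; its further rules inside a block will play no role. By Lemma \ref{dictionary}, condition (iii) reads
\begin{equation}\label{three}
h(d_1+\dots+d_k)\leq t(V_1\oplus\dots\oplus V_k)\quad(1\leq k<s),\qquad h(n)=t(V).
\end{equation}

\begin{lemma}\label{convex}
Let $y_1\leq\dots\leq y_n$ be real numbers. Suppose that $y_1+\dots+y_k\geq h(k)$ for $k=n$ and whenever $y_k<y_{k+1}$. Then, for every $k$, any $k$ terms of the sequence have sum at least $h(k)$.
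\end{lemma}

\begin{proof}
It suffices to treat the first $k$ terms. Between two successive indices at which the inequality is given (including $k=0$), the function $y_1+\dots+y_k$ is affine in $k$, while $h$ is convex.
\end{proof}

\subsection{Jacquet modules and Emerton's lemma}\label{jacquet}

Let $P\subset G$ be a parabolic subgroup, with unipotent radical $N_P$ and modulus character $\delta_P$, and let $Z_P$ be the centre of a Levi factor. Emerton's Jacquet module is given in our case by
\begin{equation}\label{JP}
J_P(\rho\otimes\pi)=\rho^{N_P}\otimes_K\pi_{N_P},
\end{equation}
where $\pi_{N_P}$ denotes coinvariants \cite[Proposition 4.3.6]{Em}.

\begin{defn}
\emph{Emerton's condition} asks that $v\big(\chi(z)\delta_P^{-1}(z)\big)\geq0$ for every $P$, every character $\chi:Z_P\to K^\times$ with an eigenvector in $J_P(\rho\otimes\pi)$, and every $z\in Z_P$ such that $zN_0z^{-1}\subset N_0$ for some compact open subgroup $N_0$ of $N_P$.
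\end{defn}

By conjugation it is enough to consider block upper triangular $P$, which we do from now on.

\begin{lemma}[{\cite[Lemma 4.4.2]{Em}}]\label{emerton}
If $\rho\otimes\pi$ has an invariant norm, it satisfies Emerton's condition.
\end{lemma}

We also use two standard facts on smooth representations (\cite[\S2]{BZ}, \cite[\S\S1, 9]{Ze}).
\begin{itemize}
\item[(J1)] The functors $\Ind$ and $r_P$ are exact and preserve finite length. Permuting the factors of an induced representation does not change its irreducible constituents.
\item[(J2)] If $\pi_1\otimes\dots\otimes\pi_m$ is an irreducible constituent of $r_PI(V)$, then the cuspidal supports of the $\pi_j$ partition the multiset of supercuspidal representations attached to the irreducible constituents of $r_C$.
\end{itemize}
An \emph{exponent} of $r_PI(V)$ is the central character of one of its irreducible constituents. By finite length, the exponents are exactly the characters of $Z_P$ that have an eigenvector in $r_PI(V)$.

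\subsection{The main theorem}

An invariant norm forces the central character to be unitary, so Lemma \ref{emerton} gives (i)$\Rightarrow$(iv). Theorem \ref{main} therefore follows from the implications (ii)$\Rightarrow$(iv)$\Rightarrow$(iii) and from the following form of (iii)$\Rightarrow$(ii).

\begin{theorem}\label{precise}
Assume (iii). Then there is $D\in\MOD_{L'/L}$ with $\WD(D)^{\mathrm{ss}}\simeq V$ which has an admissible filtration of type $\bi$. The filtration can be chosen to meet either of the following requirements.
\begin{itemize}
\item[(a)] Each flag $F_\sigma$ is defined over $\Q_p$, hence stable under $\Aut(K/\Q_p)$, for any prescribed $\Q_p$-structure on $D_\sigma$.
\item[(b)] The filtration is stable under any prescribed $L'$-linear, $K$-semilinear action on $D_{L'}$ of a group $\Gamma\subset\Aut(K/\Q_p)$ commuting with $\Gal(L'/L)$, provided $\bi_{\gamma\sigma}=\bi_\sigma$ for all $\gamma\in\Gamma$ and all $\sigma$.
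\end{itemize}
\end{theorem}

\begin{rem}
The statement in \cite{Hu} asks for stability under $\Gal(K/\Q_p)$, but an object of $\MOD_{L'/L}$ comes with no action of this group, so one has to be specified. Property (a) is what the construction of \cite[\S4.3]{Hu} provides. Property (b) treats actions on $D_{L'}$ itself. Its proviso is necessary, since $\gamma$ maps $D_{L',\sigma}$ onto $D_{L',\gamma\sigma}$.
\end{rem}

\section{Proof of (ii)$\Rightarrow$(iv)$\Rightarrow$(iii)}

\subsection{The exponents}

The group $Z_P$ acts on $\rho^{N_P}$ through $\psi$. By \eqref{JP}, its eigencharacters on $J_P(\rho\otimes\pi)_C$ are the characters
\[
\chi_\omega=\omega\,\psi\,\delta_P^{1/2}\,|\det|_L^{-(n-1)/2},
\]
where $\omega$ is an exponent of $r_PI(V)$. Put $z_k=\diag(\varpi1_k,1_{n-k})$. If $z_k\in Z_P$, then $\delta_P(z_k)=q^{-k(n-k)}$. The values of $\psi$, $\delta_P^{-1/2}$ and $|\det|_L^{-(n-1)/2}$ at $z_k$ therefore have valuations
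\[
-h(k)-\frac{k(2n-k-1)}2,\qquad\frac{k(n-k)}2,\qquad\frac{k(n-1)}2.
\]
Adding them gives
\begin{equation}\label{exponent}
v\big(\chi_\omega(z_k)\delta_P^{-1}(z_k)\big)=v(\omega(z_k))-h(k).
\end{equation}
The case $P=G$, $k=n$ shows that the central character of $\rho\otimes\pi$ is unitary if and only if $t(V)=h(n)$.

\subsection{The proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iv)]
Let $D$ be as in (ii). Then $V'=\WD(D)$ has the same slopes as $V$, and $t(V)=h(n)$ by Lemma \ref{dictionary}. The left side of \eqref{adm} is always at least $h(\dim S)$. Taking $S=V'_{\leq\lambda}$ for all $\lambda$ and applying Lemma \ref{convex}, we find that any $k$ slopes of $V$ have sum at least $h(k)$.

By (J2), if $\omega$ is an exponent and $z_k\in Z_P$, then $v(\omega(z_k))=t(R)$ for a $k$-dimensional $W_L$-summand $R$ of $r_C$. So \eqref{exponent} is nonnegative, and it vanishes for $k=n$.

Now let $z\in Z_P$ satisfy $zN_0z^{-1}\subset N_0$. As $N_0$ is compact and open, the valuations of the diagonal entries of $z$ are non-increasing. Thus $z$ is a product of nonnegative powers of the $z_k\in Z_P$, an integral power of $z_n$, and an element of the maximal compact subgroup of $Z_P$. Continuous characters are unitary on that subgroup, so Emerton's condition holds.
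\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(iii)]
We already know that $t(V)=h(n)$. Let $V=V'\oplus V''$, where $V'=V_1\oplus\dots\oplus V_i$ has dimension $k<n$, and let $P$ have type $(k,n-k)$. Evaluation at $1$ makes $I(V')\otimes I(V'')$ a quotient of $r_P\Ind_P^G(I(V')\otimes I(V''))$. By (J1), $\omega=\det V'\otimes\det V''$ is an exponent of $r_PI(V)$.

The character $\chi_\omega$ is $K$-valued. Indeed, the value of $\delta_P^{1/2}|\det|_L^{-(n-1)/2}$ at $\diag(x1_k,y1_{n-k})$ is
\[
|x|_L^{-k(k-1)/2}\,|y|_L^{-(n-k)(n+k-1)/2},
\]
and both powers are integral. Hence $\chi_\omega$ has an eigenvector over $K$. The element $z_k$ contracts the group of integral points of $N_P$, so Emerton's condition and \eqref{exponent} give $t(V')\geq h(k)$. This is \eqref{three}.
\end{proof}

\section{Proof of (iii)$\Rightarrow$(ii)}

\subsection{Construction of $D$}

Call a Weil--Deligne representation \emph{cyclic} if one vector generates it under $W_L$ and $N$, and \emph{bicyclic} if both it and its dual are cyclic. These properties pass to direct summands and are preserved by extension of scalars.

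\begin{lemma}\label{construction}
There is a bicyclic $\widetilde V=(\tilde r,N,V)\in\WD_{L'/L}$ with $\widetilde V^{\mathrm{ss}}=(r,N,V)$. The blocks are subrepresentations of $\widetilde V$, and (B1) and (B2) hold for $\widetilde V$.
\end{lemma}

\begin{proof}
For this proof only, number the $V_i$ by non-decreasing mean slope. The mean slope of $V_i$ lies $(b_i-1)/2$ above the slope of its bottom and $(b_i-1)/2$ below that of its top. For $i<j$ choose a morphism $u_{ij}:V_i\to V_j$ as follows.
\begin{itemize}
\item[--] If the bottoms are isomorphic, then $b_i\leq b_j$, and we take $u_{ij}$ injective.
\item[--] If the tops are isomorphic, then $b_i\geq b_j$, and we take $u_{ij}$ surjective.
\item[--] Otherwise we take $u_{ij}=0$.
\end{itemize}
When the first two cases both apply, $u_{ij}$ is an isomorphism. The sum $U=\sum_{i<j}u_{ij}$ is nilpotent and commutes with $r$ and $N$.

An isotypic component of $V/NV$ is a sum $T_1\oplus\dots\oplus T_m$ of isomorphic tops, listed in order. On it $U$ is strictly triangular, and its entries $T_j\to T_{j+1}$ are isomorphisms. So its kernel and cokernel there are irreducible. The same holds on $\ker N$, with bottoms in place of tops. Therefore
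\[
V/(NV+UV)\qquad\text{and}\qquad V^*/({}^tNV^*+{}^tUV^*)=(\ker N\cap\ker U)^*
\]
are semisimple and multiplicity free. Each is thus generated under $W_L$ by one vector. A lift of this vector generates $V$ under $r$, $N$ and $U$: the quotient $Q$ by the subspace it generates satisfies $Q=NQ+UQ$, and so vanishes, as $N$ and $U$ are commuting nilpotents. The same argument applies to $V^*$.

Put $\tilde r(w)=r(w)(1+U)^m$ for $w\in\Phi^mI_L$. Then $\tilde r(\Phi)=r(\Phi)(1+U)$ is a Jordan decomposition. Hence $\widetilde V^{\mathrm{ss}}=V$, and a subspace of $V$ or of $V^*$ is stable under $\tilde r$ exactly when it is stable under $r$ and $U$. So $\widetilde V$ is bicyclic. The last assertion follows because $U$, which commutes with $r$, preserves the blocks, and because the slopes are unchanged.
\end{proof}

We put $D=\MOD(\widetilde V)$. From now on the blocks carry the action $\tilde r$.

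\subsection{The subobjects of $D$}

In this subsection all representations are over $C$.

\begin{example}[cf.\ {\cite[\S4.1]{Hu}}]
Take an unramified representation with basis $e_0,e_1,e_2,e_1'$, on which $\Phi$ acts by $1,q,q^2,q$. Let $Ne_2=e_1$, $Ne_1=e_0$ and $Ne_0=Ne_1'=0$. This representation is bicyclic. Its two-dimensional subrepresentations $\langle e_0,\alpha e_1+\beta e_1'\rangle$ form a projective line and cover a hyperplane, so no plane is transverse to all of them. We show that such families are always small.
\end{example}

\begin{lemma}\label{hom}
If $R\neq0$ is a representation of $W_L$, not necessarily semisimple, then
\[
\dim\Hom_{W_L}(R,R(1))<\dim\End_{W_L}(R).
\]
Moreover, $R$ has only finitely many quotients up to isomorphism.
\end{lemma}

\begin{proof}
By the Jordan decomposition of $\Phi$, a representation of $W_L$ amounts to a semisimple one together with a commuting unipotent automorphism \cite[\S8.5]{De}. Thus $R=\bigoplus_\tau\tau\otimes E_\tau$, where $\tau$ runs over the irreducible representations and each $E_\tau$ carries a unipotent operator. Let $c_R(\tau,j)$ be the number of its Jordan blocks of size at least $j$, for $j\geq1$. The function $c_R$ determines $R$, and only finitely many such functions can occur for quotients of $R$.

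The maps intertwining Jordan blocks of sizes $j$ and $j'$ form a space of dimension $\min(j,j')$. Hence $\dim\Hom_{W_L}(R,R')=\sum_{\tau,j}c_R(\tau,j)c_{R'}(\tau,j)$. Since $R$ and $R(1)$ have the same endomorphisms,
\[
\dim\End_{W_L}(R)-\dim\Hom_{W_L}(R,R(1))=\frac12\sum_{\tau,j}\big(c_R(\tau,j)-c_{R(1)}(\tau,j)\big)^2.
\]
This is positive because $t(R(1))\neq t(R)$, so that $R(1)\not\simeq R$.
\end{proof}

The subrepresentations of a given dimension form a closed subvariety of a Grassmannian.

\begin{prop}\label{count}
Let $B$ be a cyclic Weil--Deligne representation and let $k\geq1$. The variety of subrepresentations of $B$ of codimension $k$ has dimension less than $k$.
\end{prop}

\begin{proof}
By Lemma \ref{hom}, it suffices to bound the dimension of the set $X_R$ of those $S$ for which $B/S$ is $W_L$-isomorphic to a fixed $R$ of dimension $k$. Let $Y$ be the variety of pairs $(N',\eta)$, where $N'\in\Hom_{W_L}(R,R(1))$ and $\eta:B\to(R,N')$ is a surjective morphism of Weil--Deligne representations. If $\xi$ generates $B$, the map $(N',\eta)\mapsto(N',\eta(\xi))$ is injective. So
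\[
\dim Y\leq\dim\Hom_{W_L}(R,R(1))+k.
\]
The morphism $(N',\eta)\mapsto\ker\eta$ has image $X_R$, which is therefore constructible. The group $\Aut_{W_L}(R)$ acts simply transitively on each of its nonempty fibres. Hence $\dim X_R\leq\dim Y-\dim\End_{W_L}(R)<k$, again by Lemma \ref{hom}.
\end{proof}

\begin{prop}\label{generic}
Let $B$ be bicyclic of dimension $m\geq1$, and let $0\leq u\leq m$. A generic subspace $F\subset B$ of dimension $u$ satisfies
\[
\dim(S\cap F)\leq\frac{\dim S}{m}\,\dim F\quad\text{for every subrepresentation }S\subset B.
\]
\end{prop}

\begin{proof}
We may fix $k=\dim S$, with $0<k<m$; put $k'=m-k$. Let $X$ be the variety of these $S$. Applying Proposition \ref{count} to $S\subset B$ and to $S^\perp\subset B^*$ gives $\dim X<\min(k,k')$.

For a pair $(S,F)$ put
\[
c=\dim(S\cap F),\qquad e=\dim B/(S+F)=k'-u+c.
\]
Fix $S$ and $c$. Choosing first $S\cap F$ and then $F$, we see that the possible $F$ form a set of dimension at most
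\[
c(k-c)+(u-c)(m-u)=u(m-u)-ce.
\]
If $ce>\dim X$, the union of these sets over $S\in X$ is not dense in the Grassmannian. There are finitely many values of $c$, so a generic $F$ satisfies $ce<\min(k,k')$ for all $S\in X$.

For such an $F$ we claim that
\[
\frac ck+\frac e{k'}\leq1.
\]
If $ce=0$, this follows from $c\leq k$ and $e\leq k'$. Otherwise it follows from $c+e\leq ce+1\leq\min(k,k')$. Substituting $e=k'-u+c$ turns the claim into $cm\leq ku$, as required.
\end{proof}

\subsection{Definition of the filtration on $D$}\label{filtration}

\begin{defn}\label{balanced}
Let $B$ be a block. A flag $F$ of $B_C$ is \emph{balanced} if
\begin{itemize}
\item[(1)] every $F^j$ satisfies the inequality of Proposition \ref{generic} in $B_C$;
\item[(2)] $F^j\cap(B_C)_{\leq\lambda}=0$ whenever $\dim B_{\leq\lambda}=j$.
\end{itemize}
\end{defn}

Since $B_C$ is bicyclic, a generic flag of $B_C$ is balanced.

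Let $B_1,\dots,B_\ell$ be the blocks in an arbitrary order. Put $E_a=B_1\oplus\dots\oplus B_a$ and $n_a=\dim E_a$, with $n_0=0$, and let $\pr_a$ be the projection onto $(B_a)_C$. A generic flag $F$ of $V_C$ satisfies
\begin{equation}\label{transverse}
V_C=(E_a)_C\oplus F^{n_a}\quad\text{for all }a.
\end{equation}
For $n_{a-1}\leq j\leq n_a$, the space $(E_a)_C\cap F^j$ then has dimension $n_a-j$ and meets $(E_{a-1})_C$ trivially. So $F$ induces a flag $F_a$ of $(B_a)_C$, given by
\begin{equation}\label{induced}
F_a^{\,j-n_{a-1}}=\pr_a\big((E_a)_C\cap F^j\big).
\end{equation}
This formula holds for all $0\leq j\leq n$ if we put $F_a^i=(B_a)_C$ for $i<0$ and $F_a^i=0$ for $i>\dim B_a$.

\begin{defn}
A flag $F$ of $V_C$ is \emph{suitable} if, for every order of the blocks, \eqref{transverse} holds and all the flags $F_a$ are balanced.
\end{defn}

A generic flag is suitable. Indeed there are finitely many orders. For each of them, $F\mapsto(F_a)_a$ is a morphism from the open set \eqref{transverse} to the product of the flag varieties of the blocks. It is surjective: given $(F_a)_a$, take $F^{n_{a-1}+i}=F_a^i\oplus(B_{a+1}\oplus\dots\oplus B_\ell)_C$ for $0\leq i\leq\dim B_a$. So the preimage of a nonempty open set is nonempty and open.

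For any structure on $V_C$ over an infinite subfield, the rational flags are Zariski dense, because the big cell is an affine space. We may therefore choose, for each $\sigma$, a suitable flag $F_\sigma$ coming from $D_\sigma$. By Lemma \ref{dictionary}, these flags define a filtration of type $\bi$ on $D_{L'}$.

The same density lets us meet requirement (a) of Theorem \ref{precise}. For (b), take one $\sigma$ in each $\Gamma$-orbit, with stabilizer $\Gamma_\sigma$. By Galois descent, the $\Gamma_\sigma$-stable flags of $D_\sigma$ are the rational flags for a structure over $K^{\Gamma_\sigma}$, so they are dense. Each semilinear bijection $\gamma:D_\sigma\to D_{\gamma\sigma}$ induces a Zariski homeomorphism between the sets of flags over $K$. Hence there is a $\Gamma_\sigma$-stable $F_\sigma$ whose finitely many translates $\gamma F_\sigma$ are all suitable. We put $F_{\gamma\sigma}=\gamma F_\sigma$.

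It remains to prove that, under (iii), every family of suitable flags is admissible.

\subsection{The proof: a single block}

\begin{prop}\label{block}
Let $B$ be a block of dimension $m$ and $F$ a balanced flag of $B_C$. Let $x\in\R^m$ satisfy $x_{j+1}-x_j\geq1$ for all $j$. Then every subrepresentation $S\subset B_C$ satisfies
\[
\deg_x(S,F)-t(S)\leq\frac{\dim S}{m}\Big(\sum_{j=1}^m x_j-t(B)\Big).
\]
\end{prop}

\begin{proof}
Let $\lambda=(\lambda_1\leq\dots\leq\lambda_m)$ be the slopes of $B$. By (B2), the sequence $x-\lambda$ is non-decreasing. So \eqref{deg} and Definition \ref{balanced}(1) give
\[
\deg_{x-\lambda}(S,F)\leq\frac{\dim S}m\,\deg_{x-\lambda}(B_C,F)=\frac{\dim S}m\Big(\sum_jx_j-t(B)\Big).
\]
If $\lambda_j<\lambda_{j+1}$, then $S\cap F^j$ injects into $S/S_{\leq\lambda_j}$ by Definition \ref{balanced}(2). Hence
\[
\deg_\lambda(S,F)\leq\lambda_1\dim S+\sum_{j=1}^{m-1}(\lambda_{j+1}-\lambda_j)\dim(S/S_{\leq\lambda_j})=t(S).
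\]
Adding the two inequalities gives the result.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{precise}]
Assume (iii). Then $t(\widetilde V)=h(n)$, and we must check \eqref{adm}. Apply Lemma \ref{convex} to the sequence in which the mean slope of each block $B$ is repeated $\dim B$ times. Its hypothesis holds by \eqref{three} and the order chosen in \S\ref{order}. We obtain
\begin{equation}\label{sums}
h(\dim E)\leq t(E)\quad\text{for every sum $E$ of blocks.}
\end{equation}

Let $S$ be a subrepresentation of $\widetilde V$. By (B1), $S=\bigoplus_aS_a$ with $S_a=S\cap B_a$. Reorder the blocks so that the proportions $\theta_a=\dim S_a/\dim B_a$ satisfy $\theta_1\geq\dots\geq\theta_\ell$, and put $\theta_{\ell+1}=0$. We use the notation of \S\ref{filtration} for this order.

Fix $\sigma$, and write $F=F_\sigma$ and $x=\bi_\sigma$. Filtering $S_C\cap F^j$ by its intersections with the $(E_a)_C$ and using \eqref{induced}, we get
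\[
\dim(S_C\cap F^j)\leq\sum_a\dim\big((S_a)_C\cap F_a^{\,j-n_{a-1}}\big).
\]
The $a$-th term equals $\dim S_a$ for $j\leq n_{a-1}$ and vanishes for $j\geq n_a$. Put $x^{(a)}=(x_{n_{a-1}+1},\dots,x_{n_a})$. Then \eqref{deg} and Proposition \ref{block} give
\[
\deg_x(S_C,F)\leq\sum_a\deg_{x^{(a)}}\big((S_a)_C,F_a\big)
\leq t(S)+\sum_a\theta_a\Big(\sum_{j=n_{a-1}+1}^{n_a}x_j-t(B_a)\Big).
\]
Average over $\sigma$ and sum by parts:
\begin{align*}
\frac1g\sum_\sigma\deg_{\bi_\sigma}(S_C,F_\sigma)-t(S)
&\leq\sum_{a=1}^\ell\theta_a\big(h(n_a)-h(n_{a-1})-t(B_a)\big)\\
&=\sum_{a=1}^\ell(\theta_a-\theta_{a+1})\big(h(n_a)-t(E_a)\big).
\end{align*}
By \eqref{sums}, every term of the last sum is at most $0$. Thus \eqref{adm} holds and the filtration is admissible. This proves Theorem \ref{precise}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{CEG}

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

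\bibitem[BM]{BM} C. Breuil and A. M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\GL_2(\mathbb Z_p)$ et de $\Gal(\overline{\Q}_p/\Q_p)$ en $\ell=p$}, Duke Math. J. 115 (2002), 205--310.

\bibitem[BS]{BS} C. Breuil and P. Schneider, \emph{First steps towards $p$-adic Langlands functoriality}, J. reine angew. Math. 610 (2007), 149--180.

\bibitem[CEG]{CEG} A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Pa\v{s}k\={u}nas and S. W. Shin, \emph{Patching and the $p$-adic local Langlands correspondence}, Camb. J. Math. 4 (2016), 197--287.

\bibitem[De]{De} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349, Springer, 1973, 501--597.

\bibitem[Em]{Em} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I. Construction and first properties}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 775--839.

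\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque 223 (1994), 113--184.

\bibitem[FR]{FR} J.-M. Fontaine and M. Rapoport, \emph{Existence de filtrations admissibles sur des isocristaux}, Bull. Soc. Math. France 133 (2005), 77--86.

\bibitem[Hu]{Hu} Y. Hu, \emph{Normes invariantes et existence de filtrations admissibles}, J. reine angew. Math. 634 (2009), 107--141. Section numbers refer to the arXiv version.

\bibitem[Kl]{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Laumon's resolution of Drinfeld's compactification is small}, Math. Res. Lett. 4 (1997), 349--364.

\bibitem[Py]{Py} A. Pyvovarov, \emph{Space of norms on locally algebraic representations}, arXiv:2607.17605 (2026).

\bibitem[So]{So} C. M. Sorensen, \emph{A proof of the Breuil--Schneider conjecture in the indecomposable case}, Ann. of Math. 177 (2013), 367--382.

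\bibitem[Ze]{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}

\end{document}
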